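\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pdeg}{par-deg}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dwb}{\partial_{\bar w}}

\begin{document}

\title[Abelianization via a commutator equation]{Abelianization on the $4$-punctured sphere via a commutator equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

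\begin{abstract}
We give a short proof of the $2$-to-$1$ correspondence of L.~Heller and S.~Heller between flat line bundles on a torus and flat $\SL(2,\C)$ connections on a $4$-punctured sphere, including its extension to the spin bundles. Fourier series reduce the problem to a single equation $bp-aq=\mathrm{const}$ in four complex numbers, from which both statements can be read off. The Darboux coordinates and the symplectic volume follow as well.
\end{abstract}
\maketitle

\section{Introduction}

Flat line bundles on a Riemann surface can be written down together with their holomorphic structures and their monodromy. In higher rank this is rarely possible, and one tries instead to describe a connection by a flat line bundle on a covering. For $\SL(2,\C)$ connections on a $4$-punctured sphere this was achieved by L.~Heller and S.~Heller \cite{HH}, after the case of equal weights had been treated in \cite{He}. They restrict a connection to the eigenlines of a parabolic Higgs field, which live on the torus branched over the punctures. Their main result is that this gives a $2$-to-$1$ correspondence, and that it extends to the four spin bundles if the line bundle connection is given a pole with prescribed residue and constant term \cite[Theorems 1 and 2]{HH}.

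The proof in \cite{HH} starts from the explicit Fuchsian systems of \cite{LS} and computes their connection forms in an explicit eigenframe. These are converted by means of $\vartheta$- and $\wp$-functions and expanded at the spin bundles one at a time, with a change of coordinates whenever the limit is unstable.

The present proof needs no parametrization of Fuchsian systems and no special functions, and it treats the four spin bundles together. On the torus we diagonalize the elliptic involution instead of the Higgs field. The resulting frame does not degenerate at the spin bundles. In it the $(0,1)$-part of the connection is a constant matrix $X$, and the $(1,0)$-part is determined by $X$ and its mean value $Y$. The only constraint is that the commutator $[Y,X]$ be a prescribed diagonal matrix.

The tools have a history. The passage to the torus is that of \cite{HH}, read as a correspondence between parabolic and equivariant bundles as in \cite{Bis1}; see also \cite{Gr}. Making the $(0,1)$-part constant and solving a $\bar\partial$-equation with point sources is the method of Gorsky and Nekrasov \cite{GN}, applied to flat connections in \cite{LO}. There the constant is a generic diagonal matrix, whereas we let it become nilpotent. Away from the spin bundles, connections of the same shape occur in Zotov's Lax pair for Painlev\'e VI \cite{Zo} and in the elliptic Dunkl operators of Etingof and Ma \cite{EM}. The commutator equation is the complex moment map equation of type $A_1$ in \cite{Kr}.

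Section \ref{sec:fuchs} fixes the definitions. In section \ref{sec:abel} we derive the normal form and prove the correspondence (Theorems \ref{main1} and \ref{main2}). Apart from textbook material, these proofs use only Atiyah's classification of rank $2$ bundles on a torus. For special weights there are also split parabolic structures, which the statements in \cite{HH} tacitly leave out. We describe these too, see Remark \ref{compare}. Finally, sections \ref{sec:darboux} and \ref{sec:vol} recover the two applications given in \cite{HH}, the Darboux coordinates and Witten's volume formula.

\section{Fuchsian Systems}\label{sec:fuchs}

Fix distinct points $z_0,\dots,z_3\in\CP^1$ and weights $\rho_0,\dots,\rho_3\in(0,\frac12)$, and put
\[J=\diag(1,-1),\qquad \hat\rho_j=2\rho_j-\tfrac12\in(-\tfrac12,\tfrac12).\]
Let $\cA$ be the space of gauge orbits of flat $\SL(2,\C)$ connections on the punctured sphere whose monodromy around $z_j$ has eigenvalues $e^{\pm2\pi i\rho_j}$. It carries the quotient topology from the variety of monodromy matrices $(M_0,\dots,M_3)$ with product $\Id$. Every component of this variety has dimension at least $8-3=5$. The reducible tuples depend on at most $4$ parameters, namely an invariant line and three off-diagonal entries. Hence the irreducible connections are dense in $\cA$.

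Each $\nabla\in\cA$ extends uniquely to a logarithmic connection with residue eigenvalues $\pm\rho_j$ on a holomorphic bundle $V\to\CP^1$ with trivial determinant. Near $z_j$ it is isomorphic to $d+\rho_jJ\,d\zeta/\zeta$, where $\zeta$ is a local coordinate. If $V$ is trivial, $\nabla$ is a Fuchsian system.

\subsection{Parabolic structures}
The parabolic structure of $\nabla$ consists of $V$ and the $\rho_j$-eigenlines $E_j\subset V_{z_j}$ of the residues. For a line subbundle $L\subset V$ put $\eta_j=1$ if $L_{z_j}=E_j$ and $\eta_j=-1$ otherwise, and
\[\pdeg L=\deg L+\sum\eta_j\rho_j.\]
By the residue theorem, $\pdeg L=0$ if $L$ is parallel. The structure is \emph{stable} if $\pdeg L<0$ for all $L$, \emph{semi-stable} if $\pdeg L\le0$ for all $L$, and \emph{unstable} otherwise. It is \emph{split} if $V$ is a sum of two line bundles and each $E_j$ lies in one of them. We apply these four words also to $\nabla$.

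The \emph{Biswas conditions} \cite{Bis2} require $0<\rho_j+\rho_k+\rho_l-\rho_m<1$ whenever $\{j,k,l,m\}=\{0,1,2,3\}$. Equivalently,
\begin{equation}\label{biswas}
\Big|\sum\eta_j\hat\rho_j\Big|<1\quad\text{for all signs with }\eta_0\eta_1\eta_2\eta_3=-1.
\end{equation}
We assume them only where we say so.

\subsection{Parabolic Higgs fields}
A parabolic Higgs field is a meromorphic $1$-form with values in the trace-free endomorphisms of $V$, whose poles are simple and lie among the $z_j$, and whose residue at $z_j$ annihilates $E_j$.

\section{Abelianization}\label{sec:abel}

Let $T=\C/\Gamma$, with $\Gamma=\Z+\Z\tau$ and $\operatorname{Im}\tau>0$, be the double cover of $\CP^1$ branched over the $z_j$. Its involution is $\sigma(w)=-w$, and $w_0=0$, $w_1=\frac12$, $w_2=\frac{1+\tau}2$, $w_3=\frac\tau2$ lie over $z_0,\dots,z_3$. Put
\[c=\frac{2\pi i}{\tau-\bar\tau}=\frac{\pi}{\operatorname{area}(T)},\qquad \Lambda=c\,\Gamma,\qquad e_\lambda(w)=\exp(\lambda\bar w-\bar\lambda w).\]
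The $e_\lambda$ with $\lambda\in\Lambda$ are the characters of $T$. Every flat line bundle on $T$ is isomorphic to one of the form
\[F^{\alpha,\xi}=(\underline\C,\ d+\alpha\,dw-\xi\,d\bar w),\]
and $(\alpha,\xi)$ is unique up to adding $(\bar\lambda,\lambda)$ with $\lambda\in\Lambda$. The underlying holomorphic bundle is a spin bundle if and only if $\xi\in\frac12\Lambda$.

\subsection{Passing to the torus}
A \emph{symmetric connection} consists of a rank $2$ bundle $W\to T$, a logarithmic connection $\hat\nabla$ with poles at the $w_j$, and an involution $\hat\sigma$ of $(W,\hat\nabla)$ covering $\sigma$. We require that on each fiber $W_{w_j}$ the involution has the two eigenvalues $\pm1$ and the residue equals $\hat\rho_j\hat\sigma$.

Given $\nabla\in\cA$, tensor $V$ with $\cO(1)$, equipped with the connection with residue $-\frac14$ at each $z_j$, and pull back to $T$. Let $W$ be the sheaf of those sections whose value at each $w_j$ lies in the line given by $E_j$. It inherits a connection $\hat\nabla$ and an involution $\hat\sigma$. By Abel's theorem $\det W=\cO(4w_0-\sum w_j)$ is trivial.

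\begin{Lem}\label{dict}
This construction identifies $\cA$ with the set of isomorphism classes of symmetric connections. Parabolic Higgs fields correspond to the forms $\Phi\,dw$, where $\Phi$ is a trace-free holomorphic endomorphism of $W$ anticommuting with $\hat\sigma$. Splittings of the parabolic structure correspond to $\hat\sigma$-invariant splittings of $W$. Line subbundles $L\subset V$ correspond to $\hat\sigma$-invariant line subbundles $\hat L\subset W$. Here $\hat\sigma$ acts on $\hat L_{w_j}$ by $\eta_j$, and
\begin{equation}\label{deg}
\deg\hat L=2\deg L+\tfrac12\sum\eta_j,\qquad 2\pdeg L=\deg\hat L+\sum\eta_j\hat\rho_j.
\end{equation}
\end{Lem}

\begin{proof}
Away from the $w_j$ this is descent along an unbranched covering. Near $w_j$ put $t=w-w_j$ and $\zeta=t^2$. If $(v_+,v_-)$ is a frame of $V\otimes\cO(1)$ with $v_+(z_j)\in E_j$, then $(v_+,tv_-)$ is a frame of $W$ on which $\hat\sigma$ acts by $J$. The connection forms in these two frames are
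\[
\big(\rho_jJ-\tfrac14\big)\frac{d\zeta}\zeta+\mat{h_1&h_2/\zeta\\h_3&h_4}d\zeta
\qquad\text{and}\qquad
\hat\rho_jJ\frac{dt}t+2\mat{th_1&h_2\\h_3&th_4}dt,
\]
with $h_k$ holomorphic in $\zeta$. Conversely, averaging gives every symmetric connection a local frame on which $\hat\sigma$ acts by $J$, and invariance forces its connection form to have the second shape. So the construction can be reversed. The same two formulas without their first terms compare the Higgs fields, and frames adapted to a splitting compare the splittings.

If $\eta_j=1$, we can take $v_+$ to generate $L$, and then it generates $\hat L$. If $\eta_j=-1$, we can take $v_-$ to generate $L$, and then $tv_-$ generates $\hat L$. Thus $\deg\hat L=2(\deg L+1)-\sum\frac12(1-\eta_j)$, which gives \eqref{deg}.
\end{proof}

Suppose that a Higgs field $\Phi$ has non-zero determinant. Its eigenvalues are constant and distinct, so $W=E\oplus\hat\sigma E$ for either eigenline $E$. Both summands have degree $0$, so $W$ is semi-stable. The residues of $\hat\nabla$ are off-diagonal in this splitting. Hence the diagonal part of $\hat\nabla$ makes $E$ a flat line bundle, which we call an \emph{abelianization} of $\nabla$. This is the construction of \cite[\S3]{HH}, where the pull-back of $\cO(1)$ is called $S^*$.

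\begin{Lem}\label{semi}
Under the Biswas conditions, $\pdeg L$ has the sign of $\deg\hat L$ whenever $\deg\hat L\ne0$. The bundle $W$ is semi-stable if the Biswas conditions hold or if $\nabla$ is irreducible.
\end{Lem}

\begin{proof}
We always have $|\sum\eta_j\hat\rho_j|<2$. If $\deg\hat L=\pm1$, then $\prod\eta_j=-1$ by \eqref{deg}, and \eqref{biswas} applies. This proves the first claim.

Let $\hat L\subset W$ be any line subbundle of positive degree. The map $\hat\sigma\hat L\to W/\hat L$ vanishes for degree reasons, so $\hat L$ is invariant and the residues preserve it. Its second fundamental form is therefore a holomorphic section of $\hat L^{-2}$, hence zero. Thus $L$ is parallel. So $\nabla$ is reducible and $\pdeg L=0$, which by the first claim violates the Biswas conditions.
\end{proof}

\subsection{A normal form}
Call a trace-free $2\times2$ matrix $X$ with eigenvalues $\pm x$ \emph{admissible} if $2x\notin\Lambda\setminus\{0\}$. This is an open condition, and it allows $X$ to be nilpotent. Let $H^s$, $s\in\mathbb R$, be the Sobolev spaces of matrix-valued distributions on $T$, and let $H^s_0$ be the subspaces of mean zero.

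\begin{Lem}\label{fourier}
For admissible $X$, both operators $h\mapsto\dwb h-Xh\pm hX$ are isomorphisms $H_0^{s+1}\to H_0^s$, and they annihilate no non-constant $h$.
\end{Lem}

\begin{proof}
They act on the Fourier coefficient of $e_\lambda$ by $\lambda-K$, where $K$ is a fixed linear map with eigenvalues $0,\pm2x$. For $\lambda\ne0$ this is invertible, with inverse of size $O(|\lambda|^{-1})$.
\end{proof}

For $\gamma\in\frac12\Lambda$, the flat bundle $F_\gamma=F^{\bar\gamma,\gamma}$ has the involution $f(w)\mapsto e_{2\gamma}(w)f(-w)$, which fixes the local parallel section $e_\gamma$. Up to isomorphism this pair depends only on $\gamma$ modulo $\Lambda$. The involution acts at $w_j$ by the sign $\epsilon_j=e_{2\gamma}(w_j)$. Put
\begin{equation}\label{nu}
\nu_\gamma=\tfrac12\sum\epsilon_j\hat\rho_j=
\begin{cases}
\rho_0+\rho_1+\rho_2+\rho_3-1&\text{if }\gamma\in\Lambda,\\
\rho_0+\rho_1-\rho_2-\rho_3&\text{if }\gamma\in cw_1+\Lambda,\\
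\rho_0-\rho_1+\rho_2-\rho_3&\text{if }\gamma\in cw_2+\Lambda,\\
\rho_0-\rho_1-\rho_2+\rho_3&\text{if }\gamma\in cw_3+\Lambda,
\end{cases}
\end{equation}
and $\mu_\gamma=|\nu_\gamma|$. A \emph{normal frame of type $\gamma$} is a smooth global frame $(f_1,f_2)$ of $W\otimes F_\gamma^*$ in which the involution is $s(w)\mapsto Js(-w)$ and the connection is
\[d+B\,dw-X\,d\bar w\]
with $X$ constant and admissible. Its \emph{data} are $X$ and the mean value $Y$ of the integrable function $B$.

\begin{Pro}\label{normal}
If $W$ is semi-stable, there is a normal frame. Symmetric connections with a normal frame of type $\gamma$ correspond bijectively to the pairs
\[X=\mat{0&a\\b&0},\qquad Y=\mat{0&p\\q&0}\]
with $X$ admissible and $[Y,X]=2c\nu_\gamma J$, that is,
\begin{equation}\label{quadric}
bp-aq=2c\nu_\gamma.
\end{equation}
The connection depends holomorphically on $(X,Y)$.
\end{Pro}

\begin{proof}
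By Atiyah \cite{At}, a semi-stable rank $2$ bundle on $T$ with trivial determinant is either $E\oplus E^*$ with $\deg E=0$, or an extension of a spin bundle by itself. Moreover, $H^1(T,\cO)$ is spanned by $d\bar w$. So for some $\gamma$ the holomorphic structure of $W\otimes F_\gamma^*$ is $\bar\partial-X\,d\bar w$, where $X$ is constant and is either nilpotent or $\diag(\xi,-\xi)$ with $\xi\notin\frac12\Lambda$. Write the involution as $s(w)\mapsto h(w)s(-w)$. It is holomorphic, which means $\dwb h=Xh+hX$. By Lemma \ref{fourier}, $h$ is constant, and a constant change of frame makes $h=J$. This is a normal frame.

Now let $X$ be any admissible matrix and let $t$ be a translate of $w$. In the local holomorphic frame $e^{\bar tX}$, the connection $d+B\,dw-X\,d\bar w$ has the form $e^{-\bar tX}Be^{\bar tX}dw$. By Weyl's lemma and $\partial_{\bar t}(1/t)=\pi\delta_0$, it is logarithmic with the required residues $\epsilon_j\hat\rho_jJ$ if and only if
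\begin{equation}\label{dbar}
\dwb B-[X,B]=\pi\sum\epsilon_j\hat\rho_j\,J\,\delta_{w_j}
\end{equation}
as distributions. The mean value of this equation is $[Y,X]=2c\nu_\gamma J$. By Lemma \ref{fourier}, its remaining part has exactly one solution $B-Y$ of mean zero. This solution is holomorphic in $X$ as a distribution. It is so locally uniformly away from the poles as well, since $e^{-\bar tX}Be^{\bar tX}$ is holomorphic there.

Finally, the involution preserves the connection if and only if $X=-JXJ$ and $B(w)=-JB(-w)J$. This forces $X$ and $Y$ to be off-diagonal. Conversely, if they are off-diagonal, then $-JB(-w)J$ solves \eqref{dbar} with mean $Y$, and so equals $B$.
\end{proof}

\begin{Lem}\label{read}
Let $\nabla$ have a normal frame of type $\gamma$ with data $(X,Y)$.
\begin{enumerate}
\item[(a)] The Higgs fields $\Phi$ are the constant off-diagonal matrices commuting with $X$. For $X\neq0$ these are the multiples of $X$. The connection is split if and only if $X=0$.
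\item[(b)] If $\Phi^2=\Id$, the abelianization on the $1$-eigenline of $\Phi$ is $F^{\bar\gamma+y,\gamma+x}$, where $x=\frac12\tr\Phi X$ and $y=\frac12\tr\Phi Y$.
\item[(c)] If $ab=0$, the invariant line subbundles of degree $0$ are $\C f_1$ if $b=0$ and $\C f_2$ if $a=0$. Their parabolic degrees are $\nu_\gamma$ and $-\nu_\gamma$, respectively.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) By Lemma \ref{fourier}, the holomorphic endomorphisms are the constant matrices commuting with $X$. Higgs fields are those which anticommute with $J$. Invariant splittings are the rank one projections among those which commute with $J$.

(b) Let $P=\frac12(\Id+\Phi)$. The connection form on the image of $P$ is $\tr(PB)\,dw-\tr(PX)\,d\bar w$. As $[P,X]=0$ and $\tr PJ=0$, equation \eqref{dbar} shows that $\tr PB$ is holomorphic on $T$. So it equals its mean $\tr PY$.

(c) Here $W\otimes F_\gamma^*$ is an extension of $\cO$ by $\cO$. A line subbundle of degree $0$ is therefore trivial, and is spanned by a solution of $\dwb s=Xs$. As $X$ is nilpotent, Fourier expansion shows that $s$ is a constant vector in $\ker X$. Invariance means that it is a multiple of $f_1$ or $f_2$. Then $\eta_j=\epsilon_j$ or $\eta_j=-\epsilon_j$, respectively, and \eqref{deg} applies.
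\end{proof}

For $ab\ne0$ we have $\Phi=X/x$ in (b), so $2xy=aq+bp$. With \eqref{quadric}, the two abelianizations are thus given by
\begin{equation}\label{key}
x^2=ab,\qquad xy=c\nu_\gamma+aq=-c\nu_\gamma+bp.
\end{equation}

The usual slice argument shows that the data also detect convergence.

\begin{Lem}\label{cont}
Let $\nabla_n\to\nabla$ in $\cA$, and let $\nabla$ have a normal frame with data $(X,Y)$. Then for large $n$ the $\nabla_n$ have normal frames of the same type with data $(X_n,Y_n)\to(X,Y)$.
\end{Lem}

\begin{proof}
After conjugation the monodromy matrices and their eigenlines converge. Cover $\CP^1$ by finitely many discs, with each $z_j$ in only one of them. All our connections are then glued from the same local models, $d$ or $d+\rho_jJ\,d\zeta/\zeta$, by convergent transition functions. Patching the identity maps of the models by a partition of unity identifies the smooth bundles for large $n$. Under this identification $\nabla_n-\nabla$ vanishes near the punctures and tends to $0$ in $C^\infty$. So in the given normal frame, $\nabla_n$ has the same involution as $\nabla$ and takes the form $d+B_n\,dw-Q_n\,d\bar w$, with $B_n-B\to0$ and $Q_n\to X$ in $C^\infty$.

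We look for a change of frame $g_n\in\Id+H^3_0$ and a constant matrix $X_n$ with
\[\dwb g_n-Q_ng_n+g_nX_n=0.\]
For $Q_n=X$, the linearization at the solution $(\Id,X)$ is $(h,Z)\mapsto\dwb h-[X,h]+Z$. This is an isomorphism $H_0^3\oplus\mathfrak{gl}(2,\C)\to H^2$ by Lemma \ref{fourier}. The implicit function theorem gives locally unique solutions with $X_n\to X$ and $g_n\to\Id$ in $H^3\subset C^1$, and $g_n$ is smooth by elliptic regularity. The pair $(Jg_n(-w)J,-JX_nJ)$ is also a solution, so it equals $(g_n,X_n)$. Hence the new frame is normal. Its mean value $Y_n$ tends to $Y$ because $g_n^{-1}B_ng_n+g_n^{-1}\partial_wg_n\to B$ in $L^1$.
\end{proof}

\subsection{The $2$-to-$1$ correspondence}
Let $\cU\subset\cA$ consist of the non-split connections which admit a parabolic Higgs field with non-zero determinant.

\begin{The}\label{main1}
The set $\cU$ is open and dense in $\cA$. Every flat line bundle $F^{\alpha,\xi}$ with $\xi\notin\frac12\Lambda$ is an abelianization of exactly one $\nabla^{\alpha,\xi}\in\cA$, which depends holomorphically on $(\alpha,\xi)$. The map $F^{\alpha,\xi}\mapsto\nabla^{\alpha,\xi}$ is $2$-to-$1$ onto $\cU$, and its fibers are the pairs of dual bundles.

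The correspondence fails at every spin bundle. For $\gamma\in\frac12\Lambda$, the bundle $F^{\alpha,\gamma}$ is an abelianization of no connection if $\mu_\gamma\ne0$, and of infinitely many, all of them split, if $\mu_\gamma=0$.
\end{The}

\begin{proof}
Given $(\alpha,\xi)$, put $\gamma=\xi$ if $\xi\in\frac12\Lambda$ and $\gamma=0$ otherwise. Let $x=\xi-\gamma$ and $y=\alpha-\bar\gamma$. Suppose that $\nabla$ has an abelianization $E\cong F^{\alpha,\xi}$, and let $e$ be a frame of $E\otimes F_\gamma^*$ with connection form $y\,dw-x\,d\bar w$. Then $(e+\hat\sigma e,\,e-\hat\sigma e)$ is a normal frame with $a=b=x$ and $p+q=2y$. Conversely, such data have the abelianization $F^{\alpha,\xi}$, by Lemma \ref{read}(b) with $\Phi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By \eqref{quadric}, the connections in question are therefore given by the solutions $(p,q)$ of
\begin{equation}\label{linear}
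p+q=2y,\qquad x(p-q)=2c\nu_\gamma.
\end{equation}
If $x\ne0$ there is exactly one solution, and it lies in $\cU$ by Lemma \ref{read}(a). If $x=0$ there is none unless $\nu_\gamma=0$. In that case there is a line of solutions, all split. They represent infinitely many points of $\cA$, since isomorphisms between them are constant and so preserve $\det Y=-pq$.

Every $\nabla\in\cU$ has a normal frame, as $W$ is semi-stable. By Lemma \ref{read}(a), a connection with a normal frame lies in $\cU$ if and only if $ab\neq0$. It then has exactly the two abelianizations \eqref{key}. They are dual to each other. They are not spin bundles because $X$ is admissible, and so they are distinct.

Lemma \ref{cont} now shows that $\cU$ is open. The irreducible connections are dense in $\cA$ and have normal frames by Lemma \ref{semi} and Proposition \ref{normal}. Since the condition $ab\ne0$ is dense in the quadric \eqref{quadric}, $\cU$ is dense.
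\end{proof}

\begin{The}\label{main2}
Assume the Biswas conditions. Let $\alpha(\xi)$ be meromorphic near $\gamma\in\frac12\Lambda$, and consider the family $\nabla^{\alpha(\xi),\xi}\in\cA$ as $\xi\to\gamma$.
\begin{enumerate}
\item[(a)] It has a semi-stable, non-split limit if and only if
\begin{equation}\label{expansion}
\alpha(\xi)=\frac{2\pi i}{\tau-\bar\tau}\,\frac{\mu_\gamma}{\xi-\gamma}+\bar\gamma+O(\xi-\gamma).
\end{equation}
This limit is stable if and only if $\mu_\gamma\neq0$.
\item[(b)] It has an unstable limit if and only if $\mu_\gamma\neq0$ and \eqref{expansion} holds with $-\mu_\gamma$ in place of $\mu_\gamma$.
\item[(c)] It has a split limit if and only if $\mu_\gamma=0$ and $\alpha$ is holomorphic at $\gamma$.
\end{enumerate}
Every non-split connection outside $\cU$ is a limit of such a family.
\end{The}

\begin{proof}
First let $\nabla^{\alpha_n,\xi_n}\to\nabla$ be any convergent sequence with $\xi_n\to\gamma$. By Lemma \ref{semi} and Proposition \ref{normal}, $\nabla$ has a normal frame of some type $\gamma'$. Lemma \ref{cont} gives data $(X_n,Y_n)\to(X,Y)$. By \eqref{key}, $\xi_n-\gamma'$ is congruent modulo $\Lambda$ to an eigenvalue of $X_n$. So $\gamma-\gamma'$ is congruent to an eigenvalue of $X$. As $X$ is admissible, this eigenvalue is $0$. Thus $ab=0$, we may take $\gamma'=\gamma$, and for large $n$ equation \eqref{key} holds for $(X_n,Y_n)$ with $x_n=\xi_n-\gamma$ and $y_n=\alpha_n-\bar\gamma$. There are three cases:
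\begin{equation}\label{cases}
\begin{aligned}
&a=0,\ b\ne0: &\qquad y_n&=\frac{c\nu_\gamma}{x_n}+\frac{q_n}{b_n}\,x_n,\\
&a\ne0,\ b=0: & y_n&=-\frac{c\nu_\gamma}{x_n}+\frac{p_n}{a_n}\,x_n,\\
&a=b=0: & y_n^2&=p_nq_n,\quad\text{since $\nu_\gamma=0$ by \eqref{quadric}.}
\end{aligned}
\end{equation}
Now let $y=\alpha-\bar\gamma$ be a meromorphic function of $x=\xi-\gamma$. A meromorphic function which is bounded along a sequence $x_n\to0$ is holomorphic at $0$. So the three cases imply, respectively,
\[y=\frac{c\nu_\gamma}x+xk(x),\qquad y=-\frac{c\nu_\gamma}x+xk(x),\qquad y=k(x)\text{ and }\nu_\gamma=0,\]
with $k$ holomorphic. Conversely, if $y$ has one of these forms, take for $(a,b,p,q)$, respectively,
\[(x^2,\,1,\,x^2k+2c\nu_\gamma,\,k),\qquad (1,\,x^2,\,k,\,x^2k-2c\nu_\gamma),\qquad (x,\,x,\,k,\,k).\]
These data satisfy \eqref{quadric} and \eqref{key}. They extend the family holomorphically to $x=0$, with a limit in the respective case. Up to a constant diagonal change of frame, all data with $ab=0$ and $X\ne0$ arise as such limits. This proves the last assertion.

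It remains to decide stability, and by Lemma \ref{semi} only the subbundles in Lemma \ref{read}(c) matter. In the third case the limit is split and semi-stable. In the first two cases it is non-split, and there is one such subbundle. Its parabolic degree $\kappa$ is $-\nu_\gamma$ in the first case and $\nu_\gamma$ in the second. In both,
\[y=-\frac{c\kappa}x+O(x),\qquad|\kappa|=\mu_\gamma.\]
The limit is semi-stable if and only if $\kappa\le0$, and stable if and only if $\kappa<0$. This gives (a), (b) and (c).
\end{proof}

\begin{Rem}\label{compare}
If $\mu_\gamma\neq0$, no split connection occurs over $\gamma$. So if all four numbers $\mu_\gamma$ are non-zero, the word ``non-split'' can be deleted from the definition of $\cU$ and from Theorem \ref{main2}, and we obtain Theorems 1 and 2 of \cite{HH} as stated there. If $\mu_\gamma=0$, those statements must be read as excluding split structures, which do not occur in the parametrization used to prove them. For example, if all $\rho_j=\frac14$, then $\hat\nabla=F^{\alpha,\xi}\oplus F^{-\alpha,-\xi}$ has a semi-stable limit for every constant $\alpha$.

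By \eqref{deg} and Lemma \ref{read}(c), the bundle $V$ of a limit is non-trivial exactly when $\gamma\in\Lambda$ and $a=0$. Hence the limit in (a) can be taken to be a Fuchsian system on the trivial bundle, unless $\gamma\in\Lambda$ and $\sum\rho_j>1$. In that case it lives on $\cO(1)\oplus\cO(-1)$.
\end{Rem}

\begin{Rem}
The correspondence is explicit. In the frame $(e,\hat\sigma e)$, solving \eqref{dbar} term by term gives
\begin{gather*}
\hat\nabla=d+\mat{\alpha\,dw-\xi\,d\bar w&\beta^-\\\beta^+&-\alpha\,dw+\xi\,d\bar w},\\
\beta^\pm=c\sum_{j=0}^3\hat\rho_j\sum_{\lambda\in\Lambda}\frac{e_\lambda(w-w_j)}{\lambda\pm2\xi}\,dw,
\end{gather*}
where the series converge as distributions. These are the second fundamental forms which \cite{HH} expresses through $\vartheta$-functions.
\end{Rem}

\subsection{Darboux coordinates}\label{sec:darboux}
The irreducible part of $\cA$ carries the symplectic form $\Omega(\phi,\psi)=-\int_{\CP^1}\tr(\phi\wedge\psi)$. Here tangent vectors are represented by variations of the flat connection which vanish near the punctures.

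\begin{The}[{\cite[Theorem 3]{HH}}]\label{darboux}
In the coordinates of Theorem \ref{main1},
\[\Omega=\Big(\int_Tdw\wedge d\bar w\Big)\,d\alpha\wedge d\xi.\]
\end{The}

\begin{proof}
Use the normal frame of \eqref{linear}, in which $X=\xi\Phi$ with $\Phi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The derivatives of $\hat\nabla$ in $\alpha$ and $\xi$ are $\phi=\Phi\,dw$ and $\psi=\partial_\xi B\,dw-\Phi\,d\bar w$. As $|2\hat\rho_j|<1$, there is a unique smooth gauge transformation near $w_j$, equal to $\Id$ at $w_j$, which carries $\hat\nabla$ to $d+\hat\rho_jJ\,dt/t$. It is equivariant and depends holomorphically on $(\alpha,\xi)$. So near $w_j$ each of $\phi,\psi$ has the form $\hat\nabla u$ with $u$ smooth, invariant and zero at $w_j$. In particular both are bounded. Subtracting $\hat\nabla(\chi u)$ for an even cut-off function $\chi$ makes them vanish near $w_j$. By Stokes' theorem this does not change $\int_T\tr(\phi\wedge\psi)$. Since $T$ covers $\CP^1$ twice,
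\[\Omega(\partial_\alpha,\partial_\xi)=-\tfrac12\int_T\tr(\phi\wedge\psi)=\int_Tdw\wedge d\bar w.\qedhere\]
\end{proof}

\section{The symplectic volume of the moduli space of unitary connections}\label{sec:vol}

Let $\mathcal M\subset\cA$ be the set of unitarizable connections. As in \cite{HH}, we now use the theorem of Mehta and Seshadri \cite{MS,Biq}. It identifies $\mathcal M$ with the set of parabolic structures which are stable, or split and semi-stable. On the stable part this identification is a diffeomorphism, and we use it to orient $\mathcal M$. The following is the form given in \cite{HH} to Witten's formula \cite{Wi}.

\begin{The}
Under the Biswas conditions,
\[\vol(\mathcal M)=\int_{\mathcal M}\Omega=2\pi^2\Big(1-\sum_{\gamma\in\frac12\Lambda/\Lambda}\mu_\gamma\Big).\]
\end{The}

\begin{proof}
For $\xi\notin\frac12\Lambda$, the connections $\nabla^{\alpha,\xi}$, $\alpha\in\C$, are all the connections with one fixed parabolic structure. It is stable by Lemma \ref{semi}, since the only line subbundles of $W$ of degree $0$ are $E$ and $\hat\sigma E$, and these are not invariant. So exactly one value $\alpha(\xi)$ gives a unitarizable connection, and $\alpha(\xi)-\bar\xi$ is smooth and $\Lambda$-periodic. In this way $(\C\setminus\frac12\Lambda)/\Lambda$ doubly covers the complement of a finite subset of $\mathcal M$.

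As $\SU(2)$ is compact, every sequence $\xi_n\to\gamma$ has a subsequence along which these connections converge to a unitarizable, hence semi-stable, connection. Then \eqref{cases} and Lemma \ref{read}(c) give $x_ny_n\to c\mu_\gamma$. Therefore $(\xi-\gamma)\alpha(\xi)\to c\mu_\gamma$ as $\xi\to\gamma$. Stokes' theorem for $(\alpha-\bar\xi)\,d\xi$ outside small discs around the four points $\gamma$ yields
\[\int_{\C/\Lambda}d\alpha\wedge d\xi=\int_{\C/\Lambda}d\bar\xi\wedge d\xi-2\pi ic\sum\mu_\gamma=2\pi ic\Big(1-\sum\mu_\gamma\Big).\]
By Theorem \ref{darboux}, the volume is this number times $\frac12\int_Tdw\wedge d\bar w=-\pi i/c$.
\end{proof}

\end{document}
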